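\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\title{Cremona equivalence of reduced varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mella, two birational reduced subschemes of $\p^r$ of
codimension at least two differ by a Cremona transformation. We give a
short, self-contained proof, valid in any characteristic, whose only
geometric input is the projection from a general point. The
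contractibility of unions of rational subvarieties follows in a few
lines.
\end{abstract}
\maketitle

\section{Introduction}
One way to measure the size of the Cremona group of $\p^r$ is to ask
how much of the embedding of a subvariety survives its action. The
birational type certainly does, and this leads to the following
problem.

\medskip
\noindent{\it Question}: When is a birational map between two reduced
subschemes $X,Y\subset\p^r$ induced by a birational selfmap of $\p^r$?
\medskip

If some birational map $X\rat Y$ arises in this way, the two schemes
are called Cremona equivalent. Jelonek, \cite{Je87}, settled the case
of irreducible complex varieties whose codimension is large compared
with their dimension. Mella and Polastri, \cite{MP09}, treated all
irreducible varieties of codimension at least $2$. A second proof,
together with a correction to the first, was given by Ciliberto,
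Cueto, Mella, Ranestad and Zwiernik in \cite{CCMRZ16}. Mella,
\cite{Me23}, then removed the irreducibility assumption over the
complex field. The aim of this note is a simpler proof of his result.

\begin{theorem}\label{th:main}
Let $X,Y\subset\p^r$ be reduced closed subschemes of dimension at most
$r-2$, over an algebraically closed field. They are Cremona equivalent
if and only if they are birational. More precisely, every birational
map $X\rat Y$ is induced by a Cremona equivalence which is a product
of at most $2r$ de Jonqui\`eres transformations.
\end{theorem}

The earlier proofs known to us, those in \cite{MP09}, \cite{CCMRZ16}
and \cite{Me23}, share one plan. They keep $Y$ fixed and trade the
coordinate functions of $X$ for those of $Y$, one at a time. Each
trade needs a monoid hypersurface in $\p^{r+1}$ with two prescribed
vertices, which \cite{CCMRZ16} and \cite{Me23} obtain from an
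asymptotic dimension count. It also needs the birationality of a
projection whose center is confined to a special linear subspace. For
this \cite{CCMRZ16} uses the description of the Segre locus in
\cite{CC01}, and \cite{Me23} studies the fibers of an auxiliary
projection. Finite sets of points are treated separately.

Here we move both $X$ and $Y$, until they meet. Think of them as the
images of two rational maps $u,v\colon Z\rat\A^r$, and let $f$ be any
rational function on $Z$. If $b$ is a general vector, the projection
along $b$ is birational on $X$, and so a shear of $\A^r$ carries $u$
to $u+fb$. In the same way $v$ can be carried to $v+fc$, for $c$
general. The difference $v-u$ then changes by $f(c-b)$, and
\emph{every vector is the difference of two general ones}. So the
coordinates of $v-u$ can be erased one after the other. No linear
systems of monoids or special centers of projection are needed, and
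components of all dimensions are handled at once.

The tools are old. General projections and shears are the standard
means of extending isomorphisms of affine varieties to automorphisms
of $\A^r$, as in the work of Jelonek, Kaliman, Nori and Srinivas,
\cite{Je87}, \cite{Ka91}, \cite{Sr91}. Shears with rational
coefficients are used in \cite[Section 2]{CCMRZ16} to linearize
varieties that project birationally onto a linear space. The step we
have not found in the literature is the simultaneous motion of the two
embeddings along general vectors with a prescribed difference.

Section~\ref{sec:basics} recalls shears and Section~\ref{sec:def}
defines the equivalence. The proof is in Section~\ref{sec:proof},
which ends with the application to contractibility.

\section{Basics on shears}\label{sec:basics}
The ground field $k$ is algebraically closed. Our reduced schemes are
nonempty and of finite type over $k$, and they may have irreducible
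components of different dimensions. A rational map is given by a
morphism on a dense open subset, that is, an open subset containing
the generic point of every component. It is birational if it restricts
to an isomorphism of dense open subsets. The rational functions on a
reduced affine scheme $X$ are the fractions $g/h$, where $g,h\in k[X]$
and $h$ vanishes identically on no component. A property holds for a
general $b\in k^r$ if it holds on a nonempty Zariski open subset.

\begin{definition}
A \emph{Cremona transformation} is a birational selfmap of $\p^r$, or
equivalently of an affine chart $\A^r\subset\p^r$. It is a \emph{de
Jonqui\`eres transformation} if it preserves the family of lines
through some point.
\end{definition}

\begin{con}[Shears]\label{con:shear}
For a nonzero vector $b\in k^r$, let $R_b\subset k[t_1,\ldots,t_r]$ be
the $k$-subalgebra generated by the linear forms that vanish at $b$.
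Its elements are constant on every line of direction $b$. Hence, for
$P,Q\in R_b$ with $Q\neq0$, the \emph{shear}
$$\sigma(t)=t+\frac{P(t)}{Q(t)}\,b$$
is an automorphism of the open set $\{Q\neq0\}\subset\A^r$, and its
inverse is the shear given by $-P$ and $Q$. It is a de Jonqui\`eres
transformation, since it preserves the general line through the point
at infinity determined by $b$.
\end{con}

\section{Cremona equivalence: definitions and two examples}
\label{sec:def}

\begin{definition}\label{def:CE}
Two reduced closed subschemes $X,Y\subset\p^r$ are \emph{Cremona
equivalent} if there is a Cremona transformation $\omega$ which is an
isomorphism on a neighborhood of the generic points of $X$ and maps
them onto the generic points of $Y$. We call $\omega$ a Cremona
equivalence.
\end{definition}

Since we want to add and subtract, we work with maps to affine space.

\begin{definition}\label{def:emb}
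Let $Z$ be a reduced scheme. A rational map
$u=(u_1,\ldots,u_r)\colon Z\rat\A^r$ is a \emph{birational embedding}
if it is birational onto the closure $Z_u\subset\A^r$ of its image.
For two birational embeddings we write $u\sim v$ if $v=\omega\circ u$
for a Cremona transformation $\omega$ which is an isomorphism on a
neighborhood of the generic points of $Z_u$.
\end{definition}

Such an $\omega$ maps the generic points of $Z_u$ onto those of $Z_v$.
Therefore these transformations can be inverted and composed, and
$\sim$ is an equivalence relation. The next two examples are not used
in the proof.

\begin{example}\label{exa:points}
Let $p_1,\ldots,p_s\in\A^r$ be distinct points, with $r\geq2$, and let
$b\neq0$ be parallel to no line joining two of them. Some linear form
$\ell\in R_b$ separates the points. Given scalars $\lambda_j$, Lagrange
interpolation gives $P\in k[\ell]$ with $P(p_j)=\lambda_j$. The shear
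$t\mapsto t+P(t)b$ then moves each $p_j$ to $p_j+\lambda_jb$.
\end{example}

\begin{example}
A complex rational plane sextic with only ordinary double points is not
Cremona equivalent to a line, \cite[Section 3]{MP09}. So
Theorem~\ref{th:main} does not extend to divisors.
\end{example}

\section{Cremona equivalence in codimension at least two}
\label{sec:proof}

We start with the classical fact that, in codimension at least two,
the projection from a general point at infinity is birational onto its
image. We include a proof because our schemes need not be irreducible
or equidimensional.

\begin{lemma}\label{lem:proj}
Let $X\subset\A^r$ be a reduced closed subscheme of dimension at most
$r-2$, and let $b\in k^r$ be general. Then every rational function on
$X$ is the restriction of a fraction $P/Q$, where $P,Q\in R_b$ and $Q$
vanishes identically on no component of $X$.
\end{lemma}

\begin{proof}
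Choose smooth points $p_1,\ldots,p_s$ of $X$, one on each component.
Let $T_j\subset k^r$ be the vector space tangent to $X$ at $p_j$, and
let $C_j\subset k^r$ be the closure of
$$\{\lambda(q-p_j)\mid q\in X,\ \lambda\in k\}.$$
Both have dimension at most $\dim X+1<r$. Let $F$ be a nonzero
polynomial vanishing on $X$, and let $F_d$ be its homogeneous part of
top degree $d$. Take any $b$ outside the proper closed subset
$$\{F_d=0\}\cup\bigcup_{j=1}^s(T_j\cup C_j).$$

After a linear change of coordinates, $b=(0,\ldots,0,1)$ and
$R_b=k[t_1,\ldots,t_{r-1}]$. The polynomial $F/F_d(b)$ is monic in
$t_r$. Hence $k[X]$ is a finitely generated $R_b$-module, and so is the
cokernel $M$ of the restriction map $R_b\to k[X]$.

Let $\m_j=\{P\in R_b\mid P(p_j)=0\}$. Then $k[X]/\m_jk[X]$ is the
coordinate ring of the scheme theoretic intersection of $X$ with the
line $p_j+kb$. This intersection is supported at $p_j$ because
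$b\notin C_j$, and it is reduced because $b\notin T_j$. Thus
$k[X]=k+\m_jk[X]$, which gives $M=\m_jM$ for every $j$. It follows that
$M=\m_1\cdots\m_sM$. By Nakayama's lemma there is a
$D\in1+\m_1\cdots\m_s$ with $DM=0$.

Now let $g/h$ be a rational function on $X$. Since $DM=0$, the
functions $Dg$ and $Dh$ are the restrictions of some $P,Q\in R_b$.
Since $D(p_j)=1$ for every $j$, the function $Dh$ vanishes identically
on no component.
\end{proof}

This allows us to extend Example~\ref{exa:points} to any dimension.

\begin{lemma}\label{lem:move}
Let $Z$ be a reduced scheme of dimension at most $r-2$, let
$u\colon Z\rat\A^r$ be a birational embedding, and let $f$ be a
rational function on $Z$. For general $b\in k^r$, the map $u+fb$ is a
birational embedding, and $u\sim u+fb$ by means of one shear.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:proj}, applied to $Z_u$, gives $f=(P/Q)\circ u$, where
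$P,Q\in R_b$ and the open set $\{Q\neq0\}$ contains the generic points
of $Z_u$. The shear $\sigma$ of Construction~\ref{con:shear} is an
automorphism of this open set, and $\sigma\circ u=u+fb$.
\end{proof}

Now we let two embeddings meet.

\begin{theorem}\label{th:emb}
Let $Z$ be a reduced scheme of dimension at most $r-2$, and let
$u,v\colon Z\rat\A^r$ be birational embeddings. Then $u\sim v$ by means
of a product of at most $2r$ shears.
\end{theorem}

\begin{proof}
Let $m\leq r$ be the number of nonzero coordinates of $v-u$. We show by
induction that $2m$ shears suffice. If $m=0$ then $u=v$. Otherwise let
$f=v_i-u_i$ be a nonzero coordinate, and let $e_i$ be the $i$-th
standard basis vector of $k^r$. By Lemma~\ref{lem:move} there are
nonempty open subsets $U,V\subset k^r$ such that
$$u\sim u+fb\quad\text{for }b\in U,\qquad
  v\sim v+fc\quad\text{for }c\in V,$$
in each case by one shear. Since $k^r$ is irreducible, $U$ meets
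$V+e_i$. Choose $b\in U$ and $c\in V$ with $b-c=e_i$. Then
$$(v+fc)-(u+fb)=(v-u)-fe_i$$
has $m-1$ nonzero coordinates. By induction
$$u\ \sim\ u+fb\ \sim\ v+fc\ \sim\ v,$$
with at most $1+2(m-1)+1=2m$ shears.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A Cremona equivalence restricts to a birational map $X\rat Y$.
Conversely, let $\phi\colon X\rat Y$ be birational. Let $\A^r$ be the
complement of a hyperplane that contains no component of $X$ and no
component of $Y$. The inclusion of $X$ and the map $\phi$ define two
birational embeddings $X\rat\A^r$. Theorem~\ref{th:emb} gives a product
of at most $2r$ shears which is an isomorphism on a neighborhood of the
generic points of $X$ and restricts to $\phi$.
\end{proof}

\begin{remark}
In suitable linear coordinates a shear has the form
$$(t_1,\ldots,t_r)\mapsto
  \bigl(t_1,\ldots,t_{r-1},\,t_r+\rho(t_1,\ldots,t_{r-1})\bigr),$$
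with $\rho$ a rational function, so its Jacobian determinant is $1$.
The Cremona equivalence we have built therefore preserves the volume
form $dt_1\wedge\cdots\wedge dt_r$ of the chosen chart.
\end{remark}

We conclude by recovering the contractibility result of \cite{Me23}.

\begin{corollary}
Let $X\subset\p^r$ be a reduced closed subscheme whose components
$X_1,\ldots,X_s$ are rational of dimension at most $r-2$. Some Cremona
transformation is defined at the generic points of $X$ and contracts
the $X_j$ to $s$ distinct points.
\end{corollary}

\begin{proof}
Set $n_j=\dim X_j$, choose distinct $a_1,\ldots,a_s\in k$, and consider
the pairwise disjoint affine subspaces
$$L_j=\{t_{n_j+1}=\cdots=t_{r-1}=0,\ t_r=a_j\}\subset\A^r.$$
Since $\dim L_j=n_j$, Theorem~\ref{th:main} gives a Cremona equivalence
$\omega$ that takes each $X_j$ to the closure of $L_j$. Since
$n_j\leq r-2$, the coordinate $t_{r-1}$ vanishes on $L_j$. So the
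birational morphism
$$\gamma(t)=(t_1t_{r-1},\ldots,t_{r-2}t_{r-1},t_{r-1},t_r)$$
maps $L_j$ to the point $(0,\ldots,0,a_j)$, and $\gamma\circ\omega$ is
the required transformation.
\end{proof}

\end{document}
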